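\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }
{\ \rule{0.5em}{0.5em}\par\medskip}

\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Divf}{\underline{Div}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\fil}{fil}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
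\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\Ga}{\mathbb{G}_{\mathrm{a}}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Prj}{\mathbb{P}}
\newcommand{\Zint}{\mathbb{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\up}{\underline{p}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\phe}{\varphi}
\newcommand{\lra}{\longrightarrow}
\newcommand{\dra}{\dashrightarrow}

\begin{document}

\centerline{\LARGE Chow forms, Witt differentials}
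\vspace{5pt}
\centerline{\LARGE and the generalized Albanese}
\vspace{15pt}
\centerline{Claude. Autonomous unpublished manuscript}
\vspace{15pt}

\begin{abstract}
Let $X\subset\Prj^N$ be a variety of pure dimension $n$ over an algebraically
closed field, and $\Alb(X)$ its Albanese in the sense of Esnault, Srinivas and
Viehweg. We show that the formal group in the dual 1-motive of $\Alb(X)$ is the
kernel of one explicit map, the Chow form of type $(d_1,\dots,d_n)$. In
characteristic $p>0$ this holds for all $X$ if and only if
$d_1+\dots+d_n\geq N$.

We then determine the completion of $\Alb(X)$ at the origin in characteristic
$p$. Its Cartier module is
$\HH^n(X,W\Omega^{n-1}_X)/\der\HH^n(X,W\Omega_X^{n-2})$ modulo $V$-torsion.
This gives a cohomological formula for the Lie algebra and the dimension of
$\Alb(X)$, with no assumption on the singularities or on $p$.
\end{abstract}

\tableofcontents
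\setcounter{section}{-1}

\section{Introduction}

Let $X$ be a projective variety of pure dimension $n\geq1$ over an
algebraically closed field $k$. Esnault, Srinivas and Viehweg \cite{ESV} proved
that the Levine--Weibel group $\CH_0(X)^0$ of 0-cycles of degree 0 has a
universal regular quotient $\Alb(X)$, which is a smooth connected commutative
algebraic group. Over $\mathbb{C}$ they also computed its Lie algebra:
\begin{equation}\label{ESVformula}
 \Lie\Alb(X)=\HH^n(X,\Omega_X^{n-1})\big/\der\,\HH^n(X,\Omega_X^{n-2})\;.
\end{equation}

Russell \cite[Theorem 0.1]{Ru1} found the dual 1-motive of $\Alb(X)$ in
characteristic~0. It is
$\big[\Divf^0_{\widetilde X/X}\to\Pic^0_{\widetilde X}\big]$, where
$\widetilde X$ is a resolution of singularities and
$\Divf^0_{\widetilde X/X}$ is cut out by one condition for every Cartier curve
in $X$. In \cite{Ru3} he extended this to any characteristic, replacing
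$\widetilde X$ by a suitable blowing up and again using all Cartier curves. In
characteristic 0 one general curve of sufficiently large degree suffices, once
the poles have been bounded \cite{Ru4}. The semi-abelian quotient had been
treated by Barbieri-Viale and Srinivas \cite{BS}.

Our first result replaces the Cartier curves by a single map of explicit degree
and the resolution by the normalization, in every characteristic. Let $Y$ be
the regular locus of the normalization of $X\subset\Prj^N$. For a \emph{type}
$\bd=(d_1,\dots,d_n)$ of positive integers put
$B=\prod_i|\sO_{\Prj^N}(d_i)|$. Pull-back to the incidence variety followed by
the norm defines the \emph{Chow form} $\ch_\bd:\Divf_Y\to\Divf_{B^\circ}$ of
relative Cartier divisors, where $B^\circ\subset B$ is open with complement of
codimension $\geq2$ (see Subsection \ref{sub:Div}, also for the definition of
$\Pic^0_Y$ and $\Divf_Y^0$).

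\begin{theorem}\label{main1}
Suppose that $\chr k=0$ or that $d_1+\dots+d_n\geq N$. Then the dual 1-motive
of $\Alb(X)$ is
\[ \Big[\,\ker\big(\ch_\bd:\Divf^0_Y\to\Divf_{B^\circ}\big)\lra\Pic^0_Y\Big]\;. \]
If $\chr k>0$ and $d_1+\dots+d_n<N$, there is a variety $X\subset\Prj^N$ of
pure dimension $n$ for which this kernel is strictly larger than the Cartier
dual of the affine part of $\Alb(X)$.
\end{theorem}

The kernel can also be written down by local conditions at the points of
codimension one of $X$ (Corollary \ref{local}).

The descriptions of the dual do not provide a counterpart of
\eqref{ESVformula} in characteristic $p$. The formula itself is false there,
already for Igusa's smooth surface \cite{Ig}, and the lack of a description of
$\Alb(X)$ is noted in \cite{BK}. Our second result gives the correct formula.
Let $W_m\Omega^\bullet_X$ be the de Rham--Witt complex, $W_m\omega_X$ the
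dualizing sheaf of $(X,W_m\sO_X)$, and
$W_m\omega^1_X=\mathcal{H}om(W_m\Omega_X^{n-1},W_m\omega_X)$. We write
$\HH^n(X,W\Omega^i_X)=\varprojlim\HH^n(X,W_m\Omega^i_X)$.

\begin{theorem}\label{main2}
Let $\chr k=p>0$, and let $\widehat{\Alb}(X)$ be the completion of $\Alb(X)$
at the origin.
\begin{itemize}
\item[(a)] The contravariant Dieudonn\'e module of $\widehat{\Alb}(X)$ is
$\varprojlim_F\HH^0(X,W_m\omega^1_X)$.
\item[(b)] For all sufficiently large $m$,
\[ \Lie\Alb(X)=\HH^n(X,\Omega_X^{n-1})\Big/
 \ker\Big(V^m:\HH^n(X,\Omega_X^{n-1})\to\HH^n(X,W_{m+1}\Omega_X^{n-1})\Big). \]
\item[(c)] The Cartier module of $\widehat{\Alb}(X)$ is the quotient of
\[ \HH^n(X,W\Omega^{n-1}_X)\big/\der\,\HH^n(X,W\Omega_X^{n-2}) \]
by the elements killed by a power of $V$.
\end{itemize}
\end{theorem}

For a curve, (c) is the known fact that $\HH^1(X,W\sO_X)$ is the Cartier module
of the formal Picard group. For smooth $X$ the theorem is close to classical
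results on the Picard scheme \cite{Od}, \cite[II]{Il}, and (b) should be
compared with Mumford's description of its reduced tangent space by Bockstein
operators \cite[Lecture 27]{Mu}.

\subsection{Leitfaden}

\textbf{Section \ref{sec:Witt}} sets up regular Witt differentials on a
singular variety by means of Ekedahl's duality. They are the analogue of
Barlet's forms \cite{Ba}. We also realize the Dieudonn\'e module of an
algebraic group by primitive Witt differentials, a variant of the descriptions
of Fontaine \cite{Fo} and Katz \cite{Kz}.

\textbf{Section \ref{sec:Abel}} shows that a rational map to an algebraic group
factors through $\CH_0(X)^0$ if and only if its Abel sum of type $\bd$ is
constant, and if and only if it pulls primitive differentials back to regular
ones. Over $\mathbb{C}$ the link between regular forms and vanishing traces is
due to Griffiths \cite{Gr} and Henkin--Passare \cite{HP}, and the link with
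$\Alb(X)$ is in \cite{ESV}. The new case is characteristic $p$, where the bound
$\sum d_i\geq N$ appears.

\textbf{Section \ref{sec:Dual}} deduces Theorem \ref{main1}, using Russell's
correspondence between rational maps and relative Cartier divisors
\cite{Ru1}, \cite{Ru2}.

\textbf{Section \ref{sec:Formal}} proves Theorem \ref{main2}. The main point is
that every $F$-compatible system of regular Witt differentials comes from a
rational map to an algebraic group. In characteristic 0 the corresponding fact
for closed forms goes back to Faltings and W\"ustholz \cite{FW}.

\subsection{Notations and Conventions}

The field $k$ is algebraically closed. Varieties are reduced but may be
reducible. Throughout, $X\subset\Prj^N$ is closed of pure dimension $n\geq1$,
and $K$ is its ring of rational functions. Algebraic groups are smooth,
connected and commutative, and $\omega_G$ is the space of invariant 1-forms
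on $G$.

A \emph{Cartier curve} is a curve $C\subset X$ with no component in $X_\sing$
whose ideal is generated by a regular sequence at each point of
$C\cap X_\sing$. The group $\CH_0(X)$ is the group of 0-cycles on $X_\reg$
modulo the divisors of rational functions on Cartier curves $C$ that are units
along $C\cap X_\sing$. Reduced curves suffice \cite[Lemma 1.3]{ESV}. The
subgroup $\CH_0(X)^0$ consists of the classes of degree 0 on each component.

We call a rational map $\phe:X\dra G$ to an algebraic group \emph{admissible}
if it is defined on $X_\reg$ and kills these divisors. By
\cite[Theorem 1, Corollary 1.13]{ESV} there is an admissible map
$\alb:X\dra\Alb(X)$ such that every admissible map is $h\circ\alb$ for a unique
homomorphism $h$, up to a translation on each component of $X$.

For a finite locally free map $T\to S$ there is a trace $\Tr:G(T)\to G(S)$,
the sum over the fibres, which commutes with base change
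\cite[XVII, 6.3]{SGA4}.

\section{Witt Differentials}\label{sec:Witt}

In this section $\chr k=p>0$, except in Remark \ref{char0}.

\subsection{De Rham--Witt Complex}

We use the operators $F$, $V$, the restriction $R$, the Cartier operator $C$
and their standard relations \cite[I]{Il}. The Teichm\"uller lift of $a$ is
$[a]$. In the following list $S$ is smooth of dimension $n$; statement (W1)
holds for all $k$-schemes.
\begin{itemize}
\item[(W1)] The kernel of $R^r:W_{m+r}\Omega^i\to W_m\Omega^i$ is
$V^mW_r\Omega^i+\der V^mW_r\Omega^{i-1}$ (\cite[I.3.2]{Il},
\cite[3.2.4]{HM}).
\item[(W2)] One has $p=\up R$ with $\up:W_m\Omega^i_S\to W_{m+1}\Omega^i_S$
injective. The absolute Frobenius acts on 1-forms as $\up F$, and $R=CF$ on
$W_2\Omega^i_S$ \cite[I.2.19, I.3.3, I.3.4]{Il}.
\item[(W3)] The kernel of $F^m:W_{m+1}\Omega^i_S\to\Omega^i_S$ is
$VW_m\Omega_S^i$, and the kernel of
$F^{m-1}\der:W_m\Omega^i_S\to\Omega_S^{i+1}$ is $FW_{m+1}\Omega_S^i$
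\cite[I.3.11]{Il}.
\item[(W4)] $W_m\Omega^i_S$ embeds into its generic fibre, its sections extend
over closed subsets of codimension $\geq2$, and its formation commutes with
\'etale base change \cite[I.1.14, I.3.9]{Il}. In particular finite \'etale maps
have a trace, which commutes with $\der,F,V,R,\up$.
\item[(W5)] $W_m\Omega_S^n$ is the dualizing sheaf of $(S,W_m\sO_S)$ over
$W_m(k)$, compatibly with \'etale maps, and the product identifies
$W_m\Omega^i_S$ with $\mathcal{H}om(W_m\Omega_S^{n-i},W_m\Omega^n_S)$
(\cite{Ek}; see \cite[1.10.1, 1.10.3]{CR}).
\item[(W6)] $\HH^j(\Prj^n,W_m\Omega^i)=0$ for $i\neq j$, and
$\HH^n(\Prj^n,W_m\Omega^n)$ is free over $W_m(k)$ on the $n$-th power of the
hyperplane class, which is fixed by $F$ \cite[I.4]{G}.
\end{itemize}

\subsection{Regular Forms}

By (W5) the dualizing sheaf $W_m\omega_X$ is a subsheaf of $W_m\Omega^n_K$.

\begin{definition}\upshape
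The sections of $W_m\omega_X$ are the \emph{regular} $n$-forms. A form
$\omega\in W_m\Omega_K^1$ is \emph{regular} at $x\in X$ if
$\omega\wedge W_m\Omega^{n-1}_{X,x}\subset W_m\omega_{X,x}$.
\end{definition}

By (W5) the regular 1-forms constitute the sheaf $W_m\omega^1_X$, and on
$X_\reg$ they are the usual forms. Let $X'\subset X$ be open and $\rho:X'\to S$
finite and generically \'etale, with $S$ smooth. Duality for finite maps gives
the \emph{trace criterion}: $\gamma\in W_m\Omega^n_K$ is regular on $X'$ if and
only if $\Tr_\rho(a\gamma)$ is regular for all local sections $a$ of
$\rho_*W_m\sO_{X'}$. Every affine $X'$ has such a map to $\Aff^n$. Hence
regularity can be tested in codimension one, and forms that are regular on the
normalization are regular on $X$. Moreover (W5) and the projection formula give
\begin{equation}\label{traceRegular}
 \Tr_\rho\big(\rho_*(W_m\omega^1_{X'}\wedge W_m\Omega^i_{X'})\big)
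 \subset W_m\Omega_S^{i+1}\;.
\end{equation}

\begin{lemma}\label{regular}
Let $X'\subset X$ be affine and open. Regularity refers to $X'$.
\begin{itemize}
\item[(a)] $R$ and $V$ preserve regular $n$-forms, and $\up\gamma$ is regular
if and only if $\gamma$ is.
\item[(b)] Let $\gamma\in W_m\Omega^n_K$ and $j\geq0$. If $V^j(a\gamma)$ is
regular for all $a\in W_m\sO(X')$, then $\gamma$ is regular.
\item[(c)] $R$ and $F$ preserve regular 1-forms, and $\up\omega$ is regular if
and only if $\omega$ is.
\end{itemize}
\end{lemma}

\begin{proof}
The trace criterion reduces (a) and (b) to the case of $\Aff^n$.

(a) Only one implication needs proof. If $\up\gamma$ is regular, then by (W3)
it is locally of the form $VF\varepsilon=\up R\varepsilon$ with $\varepsilon$
regular. So $\gamma=R\varepsilon$.

(b) Let $\zeta\in\Aff^n$ be of codimension one. Since
$V^j([s]^{-p^j}a\gamma)=[s]^{-1}V^j(a\gamma)$, the hypothesis holds at $\zeta$
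for all $a\in W_m(\sO_\zeta)$. By (W5) the rational $n$-forms modulo those
regular at $\zeta$ form the injective hull of the residue field of
$W_m(\sO_\zeta)$. Choose \'etale coordinates $t_1,\dots,t_n$ at $\zeta$ with
$t_1$ a uniformizer and the others units, and put
$\theta=\dlog t_1\wedge\dots\wedge\dlog t_n$. The class of $\up^{m-1}\theta$
lies in the socle, hence in every non-zero submodule. If $\gamma$ were not
regular at $\zeta$, then $V^j\up^{m-1}\theta=\up^{m+j-1}\theta$ would therefore
be regular at $\zeta$. This contradicts (a).

(c) The assertions on $R$ and $\up$ follow from (a), as $R$ is surjective on
$W_\bullet\Omega_X^{n-1}$. The one on $F$ follows from (b) and
$V(F\omega\wedge\alpha)=\omega\wedge V\alpha$.
\end{proof}

Fix a finite generically \'etale map $\rho:X\to\Prj^n$. By Grothendieck duality
and (W6), $(\alpha,\omega)\mapsto\Tr_\rho(\omega\wedge\alpha)$ is a perfect
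pairing of modules of finite length
\[ \langle\ ,\ \rangle_m:\HH^n(X,W_m\Omega_X^{n-1})\times
 \HH^0(X,W_m\omega^1_X)\lra W_m(k)\;. \]
It satisfies
\begin{equation}\label{adjoint}
 \langle V\alpha,\omega\rangle_{m+1}=V\langle\alpha,F\omega\rangle_m\;,\qquad
 \langle\alpha,\up\omega\rangle_{m+1}=\up\langle R\alpha,\omega\rangle_m\;.
\end{equation}
Closed forms are orthogonal to $\der\,\HH^n(X,W_m\Omega_X^{n-2})$, by
\eqref{traceRegular} and the vanishing of $\HH^n(\Prj^n,W_m\Omega^{n-1})$.

\subsection{Dieudonn\'e Modules}

For the ring of rational functions $K$ of any variety put
\[ \sD(K)=\big\{\omega=(\omega_m)_{m\geq1}\;\big|\;
 \omega_m\in W_m\Omega^1_K,\ F\omega_{m+1}=\omega_m\big\}\;. \]
Each $\omega_m=F^m\omega_{2m}$ is closed. With $\sigma$ the Frobenius of
$W(k)$, the formulas
\[ (\bF\omega)_m=\up\,\omega_{m-1},\qquad(\bV\omega)_m=R\,\omega_{m+1},\qquad
 (\lambda\omega)_m=\sigma^{1-m}(\lambda)\,\omega_m \]
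(where $\omega_0=0$) make $\sD(K)$ a Dieudonn\'e module, with
$\bF\bV=\bV\bF=p$.

\begin{lemma}\label{D}
$\bF$ is injective, and $\omega_m=0$ if and only if $\omega\in\bF^m\sD(K)$. For
an extension $K\subset K'$ of function fields, $\sD(K)\to\sD(K')$ is injective.
\end{lemma}

\begin{proof}
$\bF$ is injective by (W2). If $\omega_1=0$, then $\omega_{m+1}=V\beta$ by
(W3), so $\omega_m=p\beta$ is in the image of $\up$. Thus
$\omega\in\bF\sD(K)$, and induction gives the first assertion. For separable
extensions the second follows, since $\Omega^1_K\to\Omega^1_{K'}$ is injective.
In general $K'K^{1/p^e}$ is separable over $K^{1/p^e}$ for large $e$, and
$K\subset K^{1/p^e}$ induces $\bF^e$ by (W2).
\end{proof}

Let $CW=\varinjlim_VW_r$. We also write $F$ for the Frobenius endomorphism of
$W_r$ and of $CW$. There are homomorphisms $\dlog:K^*\to\sD(K)$,
$f\mapsto(\dlog[f])_m$, and
\[ \partial:CW(K)\lra\sD(K),\qquad(\partial f)_m=F^r\der V^mf
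 \quad\text{for }f\in W_r(K)\;. \]
One has $\partial F=\bF\partial$ and $\partial R=\bV\partial$, and $\partial$
is $W(k)$-linear if $\lambda$ acts on $W_r$ through $\sigma^{1-r}(\lambda)$.
For $f=(f_0,\dots,f_{r-1})$,
\begin{equation}\label{serre}
 (\partial f)_1=F^{r-1}\der f=\sum_jf_j^{\,p^{r-1-j}-1}\,\der f_j\;.
\end{equation}
By (W3) and induction, $(\partial f)_m=0$ if and only if $f\in F^mCW(K)$.

\begin{definition}\upshape
Let $M(X)\subset\sD(K)$ be the set of $\omega$ with all $\omega_m$ regular on
$X$. For an algebraic group $G$ with addition $\mu$, let $M(G)$ be the set of
$\varpi\in\varprojlim_F\HH^0(G,W_m\Omega^1_G)$ that are \emph{primitive}, i.e.\
satisfy $\mu^*\varpi=\mathrm{pr}_1^*\varpi+\mathrm{pr}_2^*\varpi$.
\end{definition}

By Lemmas \ref{regular} and \ref{D} both are $\bF$-adically complete
Dieudonn\'e modules, and $\omega\mapsto\omega_m$ is injective on their
quotients by $\bF^m$. In particular $M(X)/\bF\subset\HH^0(X,\omega_X^1)$, so
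$M(X)$ is finitely generated over $W(k)_\sigma[[\bF]]$. Primitivity gives
$(\phe+\psi)^*\varpi=\phe^*\varpi+\psi^*\varpi$. Hence for generically \'etale
$\rho$
\begin{equation}\label{traceCommutes}
 (\Tr_\rho\phe)^*\varpi=\Tr_\rho(\phe^*\varpi)\;.
\end{equation}

\begin{proposition}\label{M(G)}
$M(G)$ is the contravariant Dieudonn\'e module of the completion $\widehat G$,
and $\varpi\mapsto\varpi_1$ induces $M(G)/\bF\cong\omega_G$.
\end{proposition}

\begin{proof}
Let $G[F^m]$ be the $m$-th Frobenius kernel. The Dieudonn\'e module of
$\widehat G$ is
\[ D=\varprojlim_m\Hom(G[F^m],CW)\ \oplus\
 W(k)\otimes_{\Zint_p}\varprojlim_m\Hom(G[F^m],\Gm)\;. \]
It is $F$-adically complete without $F$-torsion, and differentiation at the
origin (of the last coordinate, for $W_r$) identifies $D/F$ with $\omega_G$
\cite[III]{Fo}.

Given $\chi:G[F^m]\to W_r$, the induced $W_r$-torsor over $G/G[F^m]$ is Zariski
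locally trivial. So locally on $G$ there is $f\in W_r\sO_G$ with
$f(g+x)=f(g)+\chi(x)$ for $x\in G[F^m]$. It is unique up to an invariant
section, i.e.\ modulo $F^m$. Hence $(\partial f)_m$ is a global form. It is
primitive, because $f(g+g')-f(g)-f(g')$ is invariant under $(G\times G)[F^m]$.
For $\chi:G[F^m]\to\Gm$ use $\dlog$ in the same way. We obtain a homomorphism
of Dieudonn\'e modules $D\to M(G)$. Primitive 1-forms are invariant, and by
\eqref{serre} the composition $D/F\to M(G)/\bF\hookrightarrow\omega_G$ is the
isomorphism above. So $D\to M(G)$ is bijective modulo $\bF$, hence bijective.
\end{proof}

\begin{lemma}\label{kernel}
Let $\psi_i:Z_i\dra G$ be rational maps from irreducible varieties, and
$G'\subset G$ the subgroup generated by all $\psi_i(z)-\psi_i(z')$. If
$\varpi\in M(G)$ and $\psi_i^*\varpi=0$ for all $i$, then $\varpi$ comes from
$M(G/G')$. In particular $\psi_i^*M(G)=0$ implies that $\psi_i$ is constant.
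\end{lemma}

\begin{proof}
$G'$ is an algebraic group, dominated by a product of copies of the $Z_i$ under
a sum of maps $\pm\psi_i$. So $\varpi|_{G'}=0$ by Lemma \ref{D}, and
$\varpi_1\in\omega_{G/G'}$. By Proposition \ref{M(G)}, $\varpi$ is the sum of
an element of $M(G/G')$ and some $\bF\varpi'$. Again $\varpi'|_{G'}=0$, so we
can iterate.
\end{proof}

\begin{remark}\label{char0}\upshape
If $\chr k=0$ we only use $m=1$. We put $M(G)=\omega_G$ and let $M(X)$ be the
space of closed regular 1-forms. Then \eqref{traceRegular},
\eqref{traceCommutes} and Lemma \ref{kernel} remain true.
\end{remark}

\section{Rational Maps Factoring through $\CH_0(X)^0$}\label{sec:Abel}

\subsection{Abel Sums}

A point $b\in B$ is given by forms $s_1,\dots,s_n$ of degrees $d_1,\dots,d_n$.
Let $Z(b)$ be their scheme of zeros on $X$. Let $\phe:X\dra G$ be defined on a
dense open $U\subset X_\reg$. Over the open set of those $b$ for which $Z(b)$
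is finite and contained in $U$, these schemes form a finite flat family. The
trace of $\phe$ is a morphism on this open set, the \emph{Abel sum}
\[ \Sigma_\bd\phe:B\dra G,\qquad b\longmapsto\phe\big([Z(b)]\big)\;. \]

Let $\ell$ be a linear form that vanishes on no component of $X$, and let
$X_\ell\subset\Aff^N$ be the affine part where $\ell\neq0$. A \emph{projection
of type $\bd$} is a map $h=(h_1,\dots,h_n):\Aff^N\to\Aff^n$ given by
polynomials with $\deg h_i\leq d_i$. For general $h$ the homogenized $h_i$ have
no common zero on $X\setminus X_\ell$, and $h:X_\ell\to\Aff^n$ is finite and
generically \'etale. Its fibres are of the form $Z(b)$. So $\Tr_h\phe$ is
constant if $\Sigma_\bd\phe$ is.

\subsection{Forms with Vanishing Traces}

\begin{lemma}\label{span}
Let $\chr k=p$ and $\sum d_i\geq N$. If $h$ runs through a Zariski dense set of
projections of type $\bd$, the spaces $h^*\Omega^{n-1}(\Aff^n)$ span
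$\Omega^{n-1}(\Aff^N)$ over $k$.
\end{lemma}

\begin{proof}
For fixed $\beta$ the form $h^*\beta$ depends polynomially on $h$, so we may let
$h$ run through all projections of type $\bd$. The span then contains
\[ h_1^{q-1}\cdot(h_2^{q-1}\der h_2)\wedge\dots\wedge(h_n^{q-1}\der h_n) \]
for all powers $q$ of $p$, with independent $h_i$. Let $I_i$ be a set of at
most $d_i$ of the coordinates $x_1,\dots,x_N$. Take
$h_i=\prod_{x_j\in I_i}(c_j+x_j)$ and vary the constants $c_j$. As all
coefficients of $(c+x)^{q-1}$ are non-zero, the span of the $h_i^{q-1}$
contains every monomial in $I_i$ with exponents $<q$. For $\deg y\leq1$, the
coefficient of $\varepsilon$ in
$(h_i+\varepsilon y)^{q-1}\der(h_i+\varepsilon y)$ is $\der(h_i^{q-1}y)$.
Therefore the span contains all forms
\begin{equation}\label{forms}
 P_1\,\der(P_2y_2)\wedge\dots\wedge\der(P_ny_n),\qquad
 P_i\in k[I_i],\quad\deg y_i\leq1\;.
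\end{equation}

Consider $P\,\der x_{j_2}\wedge\dots\wedge\der x_{j_n}$ with $P$ a monomial and
the $j_i$ distinct. Since $\sum d_i\geq N$, we can partition the coordinates
into sets $I_i$ as above with $x_{j_i}\in I_{i-1}$. Write $P=P_1\cdots P_n$
with $P_i\in k[I_i]$. For $i=n,n-1,\dots,2$ in turn, substitute
\[ P_i\,\der x_{j_i}=\der(P_ix_{j_i})-x_{j_i}\,\der P_i \]
and absorb the factor $x_{j_i}$ of the second term into $P_{i-1}$. The result
is a sum of forms \eqref{forms}.
\end{proof}

\begin{proposition}\label{converse}
Suppose that $\chr k=0$ or $\sum d_i\geq N$. Let $\omega\in W_m\Omega^1_K$ be
closed, with $\Tr_h\omega=0$ for the general projection $h$ of type $\bd$. Then
$\omega$ is regular on $X_\ell$.
\end{proposition}

\begin{proof}
First let $\chr k=0$ (cf.\ \cite{HP}). For general $h_2,\dots,h_n$, a given
point $\eta$ of codimension one is a closed point of the generic fibre $T$ of
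$(h_2,\dots,h_n):X_\ell\to\Aff^{n-1}$. For general $h_1$ and all $a\geq0$, the
sum of the residues of $h_1^a\omega$ over the affine curve $T$ vanishes, as one
sees by taking the trace along $h_1$. The $h_1^a$ span all polynomials. So
$\omega|_T$ is a Rosenlicht differential, i.e.\
$\omega\wedge\der h_2\wedge\dots\wedge\der h_n$ is regular along $T$. The forms
$\der h_2\wedge\dots\wedge\der h_n$ generate $\Omega^{n-1}_{X,\eta}$.

Now let $\chr k=p$. Choose a non-zero-divisor $g\in\sO(X_\ell)$ such that
$X_\ell$ is smooth and $\omega$ is regular where $g\neq0$. Let $I$ be the
radical of $(g)$ and $Z$ the variety defined by $I$. The module
$\mathcal N=\omega\wedge W_m\Omega^{n-1}(X_\ell)$ is finitely generated, so
$[g]^c\mathcal N$ consists of regular forms for some $c$. Fix $j\geq m$ so
large that $F^jW_{m+j}(I)\subset[g]^cW_m\sO(X_\ell)$. By Lemma
\ref{regular}(b) it suffices to show that $V^j\gamma$ is regular for every
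$\gamma=\omega\wedge\alpha\in\mathcal N$.

The projections that map $Z$ birationally onto its image are Zariski dense.
Indeed, general $h_2,\dots,h_n$ form a separating transcendence basis on each
component of $Z$, and then a general $h_1$ is a primitive element of the ring
of rational functions of $Z$. By Lemma \ref{span} and (W1), $\alpha$ is a sum
of an exact form and of forms $h^*\beta$, where
$\beta\in W_m\Omega^{n-1}(\Aff^n)$ and $h$ is general and birational on $Z$. We
treat these summands separately. If $\alpha$ is exact, so is $\gamma$, and
$V^j\gamma=0$ because $V^j\der=\der V^jp^j$.

Let $\alpha=h^*\beta$. Then $\Tr_h\gamma=(\Tr_h\omega)\wedge\beta=0$. Let
$\zeta\in\Aff^n$ be of codimension one and $\sO'$ the semilocal ring of $X$
above $\zeta$. Birationality on $Z$ gives $\sO'=\sO_\zeta+I\sO'$. So each
$a\in W_{m+j}(\sO')$ is $a_0+a_1$ with $a_0\in W_{m+j}(\sO_\zeta)$ and
$a_1\in W_{m+j}(I\sO')$, and
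\[ \Tr_h(a\,V^j\gamma)=V^j\Tr_h\big(F^j(a)\,\gamma\big)
 =V^j\Tr_h\big(F^j(a_1)\,\gamma\big)\;. \]
This is regular at $\zeta$ by the choice of $j$. By the trace criterion
$V^j\gamma$ is regular.
\end{proof}

The last step adapts the proof of Kashiwara's equivalence for Cartier modules
up to nilpotence, cf.\ \cite{BB}.

\subsection{Admissible Maps}

\begin{theorem}\label{criterion}
Suppose that $\chr k=0$ or $\sum d_i\geq N$. For a rational map $\phe:X\dra G$
the following conditions are equivalent:
\begin{itemize}
\item[(i)] $\phe$ is admissible,
\item[(ii)] $\Sigma_\bd\phe$ is constant,
\item[(iii)] $\phe^*M(G)\subset M(X)$,
\item[(iv)] $\Tr_\rho\phe$ is constant for every finite generically \'etale
$\rho:X\to\Prj^n$.
\end{itemize}
The implication (i)$\Rightarrow$(ii) holds for every type $\bd$.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) $X$ is Cohen--Macaulay outside codimension two. So by
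Bertini's theorem general forms $s_j$, $j\neq i$, cut out a reduced Cartier
curve. For general $s_i,s_i'$ the function $s_i/s_i'$ is a unit at its points
in $X_\sing$. Thus $\Sigma_\bd\phe$ is independent of each of its $n$
arguments.

(ii)$\Rightarrow$(iii) Apply \eqref{traceCommutes} and Proposition
\ref{converse}, and vary $\ell$.

(iii)$\Rightarrow$(iv) By \eqref{traceCommutes} and \eqref{traceRegular}, the
forms $(\Tr_\rho\phe)^*\varpi_m$ are regular on $\Prj^n$, hence zero. Apply
Lemma \ref{kernel}.

(iv)$\Rightarrow$(i) \textbf{Step 1:} $\phe$ is defined on $X_\reg$.
Choose a hypersurface $Z\subset X$ outside which $X$ is smooth and $\phe$ is
defined. Let $\eta\in X_\reg$ be a generic point of $Z$. A general linear
projection $\rho:X\to\Prj^n$ is \'etale at $\eta$ and birational on $Z$. Over
the henselization at $\rho(\eta)$, the scheme $X$ splits into a copy of the
base, containing $\eta$, and a finite flat part on which $\phe$ is defined. As
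$\Tr_\rho\phe$ is constant, $\phe$ is defined at $\eta$. Now apply Weil's
extension theorem \cite[4.4, Theorem 1]{BLR}.

\textbf{Step 2:} Let $u=(u_1,\dots,u_{n-1})$ be forms of degree $e$, and $s,s'$
forms of degree $le$ with $l$ invertible in $k$, such that $Z(u,s)$ and
$Z(u,s')$ are finite and lie in $X_\reg$. We claim that
\[ \Psi(u,s,s'):=\phe\big([Z(u,s)]\big)-\phe\big([Z(u,s')]\big)=0\;. \]
$\Psi$ is a morphism on an irreducible variety. If $l=1$, it vanishes at
general points by (iv), applied to $\rho=(u:s:s')$. For arbitrary $l$ we get
$l^{n-1}\Psi(u,s,s')=\Psi(u_1^l,\dots,u_{n-1}^l,s,s')=0$. So $\Psi$ has finite
image and is constant, and it vanishes for $s=s'$.

\textbf{Step 3:} Let $T$ be a reduced Cartier curve and $f$ a rational function
on $T$ that is a unit along $T\cap X_\sing$. Take general forms
$u_1,\dots,u_{n-1}$ of large degree $e$ vanishing on $T$. They cut out a
one-dimensional scheme $T'\subset X$ that meets $X_\sing$ in a finite set, and
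that agrees with $T$ at $T\cap X_\sing$ and at the generic points of $T$.
Extend $f$ by 1 to the other components of $T'_{\mathrm{red}}$. It remains a
unit along $X_\sing$. Hence $f=s/s'$ on $T'_{\mathrm{red}}$, with forms of
large degree $le$ that vanish at no generic point of $T'$ and at no point of
$T'\cap X_\sing$. Then $\dv(f)_T=[Z(u,s)]-[Z(u,s')]$, which $\phe$ kills by
Step 2.
\end{proof}

\begin{remark}\upshape
By (iii), a finite birational map that is an isomorphism in codimension one
does not change $\Alb(X)$. Also, pure dimension is no restriction. In
\cite{ESV} components of lower dimension count as singular. They meet the union
$X^{(n)}$ of the $n$-dimensional components in codimension $\geq2$, so the
curves on $X^{(n)}$ used for (i)$\Rightarrow$(ii) avoid them. Together with the
natural map $\CH_0(X)\to\CH_0(X^{(n)})$ this gives $\Alb(X)=\Alb(X^{(n)})$.
\end{remark}

\subsection{Necessity of the Bound}

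The following example rests on a degree count as in the theorem of
Chevalley--Warning.

\begin{proposition}\label{sharp}
Let $\chr k=p$ and $\sum d_i<N$. There are a union $X\subset\Prj^N$ of
$n$-planes and a map $\phe:X\dra\Ga$ that is not admissible, but has
$\Sigma_\bd\phe=0$.
\end{proposition}

\begin{proof}
Put $r=N-n+1$, and let $x_1,\dots,x_r,y_1,\dots,y_{n-1}$ be affine coordinates.
Fix $q=p^s>r+1$. Choose $z\in\{1,x_r\}$ such that the monomial
$\mu=(x_1\cdots x_r)^{q-1}/z$ has degree $e$ prime to $p$. Evaluations at
points span the dual of the space of forms of degree $e$ in $x$. So there are
finitely many pairwise non-proportional vectors $u_i\in k^r$ and
$\lambda_i\in k$ such that $\sum\lambda_iP(u_i)$ is the coefficient of $\mu$ in
$P$, for every such form $P$. Let $X$ be the closure of the union of the
$n$-planes $\{(tu_i,y)\}$, and let $\phe=\lambda_it^{-e}$ on the $i$-th plane.

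Let $E=\sum x_j\,\partial/\partial x_j$, and let $\Phi\in k[x]$ with
$\Phi(0)\neq0$. The sum of $t^{-e}$ over the roots of $\Phi(tu_i)$ is minus the
coefficient of $t^e$ in $(E\Phi/\Phi)(tu_i)$. Hence
\begin{equation}\label{coefficient}
 \sum_i\ \sum_{\Phi(tu_i)=0}\lambda_it^{-e}
 =-\big(\text{coefficient of $\mu$ in }E\Phi/\Phi\big)\;.
\end{equation}
At $(1+\varepsilon\mu,y_1,\dots,y_{n-1})$ the Abel sum of type $(e,1,\dots,1)$
therefore has the value $-e\varepsilon$. By Theorem \ref{criterion}, $\phe$ is
not admissible.

Let $h$ be general of type $\bd$. Then $\Gamma=\{h_2=\dots=h_n=0\}\subset\Aff^N$
is smooth, and finite and generically \'etale over $\Aff^r$. The Abel sum at
$h$ is \eqref{coefficient}, with $\Phi$ the norm of $h_1|_\Gamma$. Let
$\der x=\der x_1\wedge\dots\wedge\der x_r$, and let $\beta=z\,\iota_E\,\der x$
be $z$ times its contraction with $E$. On $\Aff^N$ we have
\[ C^s(\dlog h_1\wedge\dots\wedge\dlog h_n\wedge\beta)=
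 \frac{C^s\big((h_1\cdots h_n)^{q-1}\der h_1\wedge\dots\wedge\der h_n
 \wedge\beta\big)}{h_1\cdots h_n}\;. \]
Give the differentials of the coordinates degree 1. The polynomial $N$-form on
the right has degree at most $q(N-1)+r+1<qN$, so $C^s$ kills it. The Cartier
operator commutes with the iterated residue along $\Gamma$ and with the trace
to $\Aff^r$. Thus $C^s$ kills $\dlog\Phi\wedge\beta=z\,(E\Phi/\Phi)\,\der x$.
In particular the coefficient of $(x_1\cdots x_r)^{q-1}$ in $z\,E\Phi/\Phi$ is
zero, i.e.\ \eqref{coefficient} vanishes.
\end{proof}

\section{The Dual 1-Motive}\label{sec:Dual}

Let $L$ be the affine part of $\Alb(X)$ and $A=\Alb(X)/L$. Rational maps to
abelian varieties satisfy condition (iv) of Theorem \ref{criterion}. So $A$ is
universal for such maps, i.e.\ it is the product of Weil's Albanese varieties
of the components of $X$. The induced map $Y\to A$ is a morphism.

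For a finite $k$-algebra $\Lambda$ let $\mathbb L_\Lambda$ be the Weil
restriction of $\Gm$ from $\Lambda$ to $k$. Then
$L^\vee(\Lambda)=\Hom(L,\mathbb L_\Lambda)$ and
$A^\vee(\Lambda)=\Ext(A,\mathbb L_\Lambda)$. The dual 1-motive of $\Alb(X)$ is
$[L^\vee\to A^\vee]$, where $\lambda$ is sent to the push-out
$\lambda_*\Alb(X)$ \cite[Section 1]{Ru2}.

\subsection{Chow Forms of Relative Cartier Divisors}\label{sub:Div}

Let $H$ be an affine algebraic group. It is an iterated extension of copies of
$\Gm$ and $\Ga$, so $H$-torsors over semilocal rings are trivial. Put
$\Div(Y,H)=\Gamma\big(Y,H(\sK_Y)/H(\sO_Y)\big)$, where $\sK_Y$ is the sheaf of
rational functions. This group classifies $H$-torsors on $Y$ with a rational
section. The relative Cartier divisors are
$\Divf_Y(\Lambda)=\Div(Y,\mathbb L_\Lambda)$.

\begin{lemma}\label{Ext}
The pull-back $\Ext(A,H)\to\HH^1(Y,H)$ is injective.
\end{lemma}

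\begin{proof}
If an extension $E$ becomes trivial on $Y$, then $Y\to A$ lifts to $Y\to E$.
The complement of $Y$ in the normalization has codimension $\geq2$. So two
general points of a component of $Y$ lie on a complete irreducible curve in
$Y$, and each component maps into a coset of the largest abelian subvariety of
$E$. The universal property of $A$ now splits $E$.
\end{proof}

Let $\Div^0(Y,H)$ be the group of divisors whose class lies in $\Ext(A,H)$. We
put $\Pic^0_Y=A^\vee$ and $\Divf^0_Y(\Lambda)=\Div^0(Y,\mathbb L_\Lambda)$. An
element $\delta\in\Div^0(Y,H)$ determines an extension $E_\delta$ and a
rational map $\phe_\delta:Y\dra E_\delta$ over $A$ with divisor $\delta$. This
map is unique up to a translation on each component.

Let $B^\circ\subset B$ be the set of $b$ for which $Z(b)$ is finite and has its
whole preimage under the normalization in $Y$. A dimension count on the
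incidence variety shows that $B\setminus B^\circ$ has codimension $\geq2$. The
incidence variety in $Y\times B^\circ$ is smooth over $Y$ and finite over
$B^\circ$, hence flat over $B^\circ$.

\begin{definition}\upshape
The \emph{Chow form} $\ch_\bd:\Div(Y,H)\to\Div(B^\circ,H)$ is obtained by
pulling a divisor back to the incidence variety, choosing an equation locally
over $B^\circ$, and taking its trace. For $H=\mathbb L_\Lambda$ the trace is
the norm.
\end{definition}

For $H=\Gm$ this is the divisor of the classical Chow form of the cycle pushed
forward to $X$.

\medskip
\begin{proof}[Proof of Theorem \ref{main1}]
For $\lambda:L\to H$, the induced map $Y\dra\lambda_*\Alb(X)$ has a divisor
$\delta(\lambda)\in\Div^0(Y,H)$, and $\phe_{\delta(\lambda)}$ is admissible.
Conversely, if $\phe_\delta$ is admissible, it is induced by a unique
homomorphism $\Alb(X)\to E_\delta$. This lies over the identity of $A$ and
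restricts to a homomorphism $\lambda:L\to H$. The two constructions are inverse
to each other, so
\begin{equation}\label{HomLH}
 \Hom(L,H)=\{\delta\in\Div^0(Y,H)\mid\phe_\delta\text{ is admissible}\}\;.
\end{equation}
Under this identification the class map is $\lambda\mapsto\lambda_*\Alb(X)$.

As $B$ is rational, $\Sigma_\bd\phe_\delta$ has constant image in $A$. After a
translation it is a rational map $B\dra H$. Near the preimage in $Y$ of $Z(b)$,
for $b\in B^\circ$, write $\phe_\delta=\psi+f$, where $\psi$ is a morphism to
$E_\delta$ and $f\in H(K)$ is an equation of $\delta$. The trace of $\psi$ is
defined at $b$. Hence the divisor of $\Sigma_\bd\phe_\delta$ on $B^\circ$ is
$\ch_\bd(\delta)$. Morphisms $B^\circ\to H$ are constant, so
$\ch_\bd(\delta)=0$ if and only if $\Sigma_\bd\phe_\delta$ is constant. Theorem
\ref{criterion} and \eqref{HomLH}, with $H=\mathbb L_\Lambda$, give the first
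assertion. For the second, take the divisor of the map to
$\Ga\subset\mathbb L_{k[\varepsilon]}$ from Proposition \ref{sharp}.
\end{proof}

\subsection{Local Description}

The case $H=\Gm$ says that the characters of $L$ are the divisors in
$\Div^0(Y,\Gm)$ with push-forward zero, as in \cite{BS}, \cite{Ru3}. In
characteristic $p$ the unipotent part of $L$ is determined by its Dieudonn\'e
module $\varinjlim_r\Hom(L,W_r)$.

\begin{corollary}\label{local}
Let $\chr k=p$. Then $\Hom(L,W_r)$ consists of those $\delta\in\Div^0(Y,W_r)$
with the following property. If $\eta\in X$ has codimension one and
$f\in W_r(K)$ is an equation of $\delta$ above $\eta$, then
\[ \der V^jf\in W_{r+j}\omega^1_{X,\eta}\qquad\text{for all }j\geq0\;. \]
\end{corollary}

\begin{proof}
Write $\phe_\delta=\psi+f$ above $\eta$, as before. The forms
$\psi^*\varpi_m$ are regular on $Y$ above $\eta$, hence regular at $\eta$. By
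Proposition \ref{M(G)}, $M(E_\delta)\to M(W_r)$ is surjective, and $M(W_r)$ is
generated over $W(k)_\sigma[[\bF]]$ by the $\bV^i\partial(\mathrm{id})$. So
condition (iii) of Theorem \ref{criterion} holds at $\eta$ if and only if all
$(\partial f)_m$ are regular at $\eta$. It suffices to test $m=r+j$, where
$(\partial f)_m=\der V^jf$.
\end{proof}

\section{The Formal Group of the Universal Regular Quotient}\label{sec:Formal}

In this section $\chr k=p>0$. Let $\sD^\nil(K)$ be the set of $\omega\in\sD(K)$
for which $\bV^r\omega$ tends to 0 in the $\bF$-adic topology. If
$(\bV^r\omega)_1=0$, then $\omega_{r+1}=V\beta+\der Vf$ by (W1). Applying $F^r$
we get
\begin{equation}\label{nilpotent}
 (\bV^r\omega)_1=0\quad\Longrightarrow\quad
 \omega_1=(\partial f)_1\ \text{ for some }f\in W_r(K)\;.
\end{equation}

\subsection{Bounding the Poles}

Let $\xi$ be a divisorial valuation of a function field $K_0$ of dimension $n$,
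with valuation ring $\sO_\xi$. Choose a uniformizer $t=t_1$ and lifts
$t_2,\dots,t_n$ of a separating transcendence basis of the residue field. Let
$\Omega^1_{\log}=\bigoplus\sO_\xi\dlog t_i$ and
$\theta_i=\bigwedge_{j\neq i}\dlog[t_j]$. For $c\geq0$ we have Brylinski's
subgroups \cite{Br}
\[ \fil_cW_r(K_0)=\{(f_0,\dots,f_{r-1})\mid p^{r-1-j}\,v_\xi(f_j)\geq-c
 \text{ for all }j\}\;, \]
with union $\fil_c\subset CW(K_0)$. The next lemma belongs to Kato's theory of
the refined Swan conductor \cite{Ka}, see also \cite{KR}.

\begin{lemma}\label{kato}
If $f\in W_r(K_0)$ and $(\partial f)_1\in t^{-c}\Omega^1_{\log}$, then
$f\in\fil_cW_r(K_0)+FW_r(K_0)$.
\end{lemma}

\begin{proof}
Let $f\in\fil_{c'}\setminus\fil_{c'-1}$ with $c'>c$. Let $j$ be the first index
with $p^sv_\xi(f_j)=-c'$, where $s=r-1-j$. The sum of the terms of index
$\geq j$ in \eqref{serre} lies in $t^{1-c'}\Omega^1_{\log}$, and $C^s$ maps it
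to $\der f_j$. Now $p^s$ divides $c'$, and $C$ maps closed forms in
$t\,\Omega^1_{\log}$ to $t\,\Omega^1_{\log}$. So
$\dlog f_j\in t\,\Omega^1_{\log}$, which means $f_j\in u^p(1+t\sO_\xi)$ for
some $u$. Subtracting $FV^j[u]\in\fil_{c'}$ from $f$ increases $j$ or decreases
$c'$. Repeat this.
\end{proof}

Let $\sD_c(\xi)$ be the group of all sums $\sum_{i\geq0}\bF^i\partial f^{(i)}$
with $f^{(i)}\in\fil_c$. This is a completed form of the filtration of
\cite{KR}. By definition
\begin{equation}\label{Vlowers}
 \bV\sD_c(\xi)\subset\sD_{\lfloor c/p\rfloor}(\xi)\;.
\end{equation}
Let $\sP_c(\xi)$ be the group of $\omega\in\sD(K_0)$ such that
$[t]^{c+1}\omega_m\wedge\theta_i$ is regular at $\xi$ for all $m$ and $i$. For
$m=1$ this says $\omega_1\in t^{-c}\Omega^1_{\log}$.

\begin{lemma}\label{conductor}
$\sD_c(\xi)=\sP_c(\xi)\cap\sD^\nil(K_0)$. Moreover $\bF\omega\in\sD_c(\xi)$
implies $\omega\in\sD_c(\xi)$.
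\end{lemma}

\begin{proof}
The right-hand side is closed, and by Lemma \ref{regular}(a) it contains
$\omega$ if and only if it contains $\bF\omega$. The group $\fil_c$ is generated
by the $[a]\in W_r(K_0)$ with $p^{r-1}v_\xi(a)\geq-c$. For such an element,
\[ [t]^c(\partial[a])_m=
 \begin{cases}
  [t^ca^{p^{r-m}}]\dlog[a]&\text{if }m\leq r,\\
  \der V^s[t^{cp^s}a]-c\,V^s[t^{cp^s}a]\dlog[t]&\text{if }s=m-r>0.
 \end{cases} \]
Both lie in $W_m\Omega^1_{\sO_\xi}+W_m(\sO_\xi)\dlog[t]$. This proves
``$\subset$''. If $\omega$ lies in the right-hand side, then
$\omega_1=(\partial f)_1$ with $f\in\fil_c$, by \eqref{nilpotent} and Lemma
\ref{kato}. So $\omega=\partial f+\bF\omega'$ with $\omega'$ again in the
right-hand side, and we iterate.
\end{proof}

\begin{proposition}\label{bounded}
Let $K_0$ be the function field of a component of $X$. For every divisorial
valuation $\xi$ of $K_0$ there is $c$ such that $M(X)$ maps into $\sP_c(\xi)$.
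If $\xi$ is a point of codimension one of $X_\reg$, one can take $c=0$.
\end{proposition}

\begin{proof}
The last assertion is clear. Let $U\subset X$ be an affine neighbourhood of the
centre of $\xi$. Let $\pi:U'\to U$ be projective and birational, with $U'$
normal and $\xi$ a point of codimension one of $U'$. A high power of an ample
line bundle on $U'$ has no higher direct images. We can embed it as an ideal
$\sI\subset\sO_{U'}$ with $I:=\pi_*\sI\subset\sO_U$. By induction on $m$,
$\mathrm R\pi_*W_m(\sI)=W_m(I)$. For a non-zero-divisor $\Delta\in I$,
multiplication by $[\Delta]$ thus gives a map
\[ \mathrm R\pi_*W_m\sO_{U'}\lra\mathrm R\pi_*W_m(\sI)\lra W_m\sO_U\;. \]
Its Grothendieck dual shows that
$[\Delta]\,W_m\omega_U\subset\pi_*W_m\omega_{U'}$ for all $m$.

Write $t_j=a_j/b_j$ with non-zero-divisors $a_j,b_j\in\sO(U)$, and put
$g=\prod a_jb_j$. Then $[g]\theta_i$ comes from $W_m\Omega^{n-1}(U)$. So
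$[g\Delta]\,\omega_m\wedge\theta_i$ is regular at $\xi$ for all
$\omega\in M(X)$ and all $m$. Take $c=v_\xi(g\Delta)$.
\end{proof}

\subsection{Algebraicity}

Call $\omega\in\sD(K)$ \emph{algebraic} if $\omega=\phe^*\varpi$ for an
algebraic group $G$, some $\phe\in G(K)$ and some $\varpi\in M(G)$. Products of
groups show that the algebraic elements form a Dieudonn\'e submodule, and that
the property can be checked on each component.

\begin{lemma}\label{descent}
Let $K'/K_0$ be a finite separable extension of function fields. If
$\omega\in\sD(K_0)$ becomes algebraic over $K'$, it is algebraic.
\end{lemma}

\begin{proof}
We may assume $K'/K_0$ Galois. Let $\omega=\psi^*\varpi$ with $\psi\in G(K')$.
For $\tau$ in the Galois group, $(\tau\psi-\psi)^*\varpi=0$. By Lemma
\ref{kernel} we may replace $G$ by a quotient in which all $\tau\psi-\psi$ are
constant. These constants form a finite subgroup of $G(k)$. Dividing by it does
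not change $M(G)$, by Proposition \ref{M(G)}, and makes $\psi$ Galois
invariant.
\end{proof}

\begin{proposition}\label{algebraic}
Every torsion element of $M(X)$ is algebraic. Every element of $M(X)$ becomes
algebraic after multiplication by a positive integer.
\end{proposition}

\begin{proof}
Fitting's lemma for $\bV$ on the modules $M(X)/\bF^m$ gives
$M(X)=M^\nil\oplus M'$, with $M^\nil\subset\sD^\nil(K)$ and $\bV$ bijective on
$M'$. As $\bF M'=pM'$, the module $M'$ is finite and free over $W(k)$. It has a
basis of $\bV$-invariant elements, since $k$ is algebraically closed.

Fix a component of $X$. By \cite[4.1]{dJ} it has a generically \'etale
alteration $S$ that is smooth and projective, with function field $K'$. By
Lemma \ref{descent} it suffices to work over $K'$. The prime divisors $\xi$ of
$S$ induce divisorial valuations on the component, and almost all of them lie
over points of codimension one of $X_\reg$. So by Proposition \ref{bounded} and
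Lemma \ref{conductor} there is an effective divisor $D_0$ on $S$ with two
properties. The forms from $M(X)$ are regular outside $D_0$, and the elements
of $M^\nil$ are \emph{bounded by $D_0$}, i.e.\ lie in $\sD_{v_\xi(D_0)}(\xi)$
for all $\xi$. Enlarging $D_0$, we may assume that $\HH^1(S,\sO(p^iD_0))=0$ for
all $i\geq0$.

\textbf{Step 1:} Torsion elements.
These are killed by some $\bV^r$, as $\bF$ is injective. Put $D=p^rD_0$. Let
$\Gamma\subset W_r(K')$ consist of the vectors that lie in $\fil_{v_\xi(D)}$
for all $\xi$. It is a $W(k)$-module of finite length. We claim for
$0\leq s\leq r$:
\[ \text{if $\omega$ is bounded by $D$ and $(\bV^s\omega)_1=0$, then }
 \omega_1\in(\partial\Gamma)_1\;. \]
This is clear for $s=0$. For $s\geq1$ put $E=p^{r-s}D_0$. By \eqref{Vlowers},
$\bV^{s-1}\omega$ is bounded by $pE$. By \eqref{nilpotent} its first component
is an exact form $\der f$. By Lemma \ref{kato}, the class of $f$ modulo $p$-th
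powers is, in codimension one, a section of the vector bundle
$F_*\sO(pE)/\sO(E)$. It is therefore a global section. Since
$\HH^1(\sO(E))=0$, we may assume $f\in\HH^0(\sO(pE))$. Then $[f]\in W_s(K')$
defines an element of $\Gamma$, and the claim for $s-1$ applies to
$\omega-\partial[f]$.

If $\omega$ is bounded by $D$ and killed by $\bV^r$, we get
$\omega=\partial f+\bF\omega'$ with $f\in\Gamma$. By Lemma \ref{conductor},
$\omega'$ has the same two properties. So
$\omega=\sum_i\bF^i\partial f^{(i)}$ with all $f^{(i)}\in\Gamma$. A finite set
of generators of $\Gamma$ defines a map $\phe:S\dra W_r^{\,l}$, and
$\omega\in\phe^*M(W_r^{\,l})$.

\textbf{Step 2:} Forms that come from torsors on $S$.
Let $Q=W_r[F^m]$ or $Q=\mu_{p^m}$. On a smooth variety,
$\HH^1_{\mathrm{fppf}}(Q)$ equals $\HH^0(W_r\sO/F^m)$ or $\HH^0(\sO^*/p^m)$
respectively. So it maps to $\HH^0(W_m\Omega^1)$ by $\partial$ or $\dlog$.
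Suppose that every component $\omega_m$ of $\omega\in\sD(K')$ arises in this
way on $S$. We show that a multiple of $\omega$ is algebraic.

Let $A_S$ be the Albanese variety of $S$. There are compatible isomorphisms
$\HH^1_{\mathrm{fppf}}(S,Q)=\Hom(Q^\vee,\Pic_S)$ and
$\Ext(A_S,Q)=\Hom(Q^\vee,\Pic^{0}_{S,\mathrm{red}})$
\cite[III.4.16, III.4.20]{Mi}. Let $\nu>0$ kill the finite group scheme
$\Pic^\tau_S/\Pic^{0}_{S,\mathrm{red}}$. Then $\nu$ times any $Q$-torsor on $S$
comes from an extension of $A_S$ by $Q$. Hence $\nu\omega_m$ is the pull-back
of a primitive form in $\HH^0(A_S,W_m\Omega^1)$. The primitive forms with this
property are a coset of a module of finite length. So their inverse limit under
$F$ is non-empty, and $\nu\omega$ comes from $M(A_S)$.

\textbf{Step 3:} Elements of $M^\nil$.
After multiplication by a power of $p$, such an $\omega$ is bounded by the zero
divisor, by \eqref{Vlowers}. Then $\omega_m=(\partial f)_m$ for some
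$f\in CW(K')$, and at each $\xi$ the element $f$ is regular modulo $F^m$. For
large $r$ it is thus a section of $W_r\sO_S/F^m$ in codimension one. This sheaf
is an iterated extension of copies of the vector bundle $F^m_*\sO_S/\sO_S$, so
the section is global. Step 2 applies.

\textbf{Step 4:} Elements with $\bV\omega=\omega$.
Here $C\omega_1=\omega_1$ by (W2), so $\omega_1$ is logarithmic by Cartier's
theorem. Subtracting an element of $\dlog K'^*$, dividing by $\bF$ and
iterating, we find $\omega=\sum_ip^i\dlog f_i$. The form $\dlog[f]$ of level
$m$ is regular at $\xi$ only if $p^m$ divides $v_\xi(f)$. So
$\delta=\sum p^i\dv(f_i)$ is a $\Zint_p$-divisor supported on $D_0$. Its class
in $\mathrm{NS}(S)\otimes\Zint_p$ is zero. Hence $\delta$ is a
$\Zint_p$-linear combination of algebraically trivial divisors $D'$.

Such a $D'$ is the divisor of a rational map $\psi$ from $S$ to an extension
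$G$ of $A_S$ by $\Gm$. Choose compatible $p^m$-th roots of the class of $G$ in
the divisible group $\Ext(A_S,\Gm)$. They give compatible extensions of $G$ by
$\mu_{p^m}$, hence an element $\varpi\in M(G)$. By construction
$\psi^*\varpi_m=\dlog[g_m]$ with $\dv(g_m)\equiv D'$ modulo $p^m$. After
subtracting an algebraic element from $\omega$ we may therefore assume that
$\delta=0$. Then $\omega_m$ comes from $\HH^0(S,\sO^*/p^m)$, and Step 2
applies.
\end{proof}

\subsection{Dieudonn\'e Module, Lie Algebra and Cartier Module}

Put $G=\Alb(X)$. The following argument is Serre's \cite{S2}.

\begin{lemma}\label{injective}
$\alb^*:\omega_G\to\Omega^1_K$ is injective.
\end{lemma}

\begin{proof}
The kernel $\mathfrak n$ is stable under $C$. So its annihilator in $\Lie G$ is
the Lie algebra of a subgroup scheme $Q\subset G[F]$. The map $X\dra G/Q$ has
differential zero. Thus it factors through the Frobenius of
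$G'=(G/Q)^{(1/p)}$, by a map $\phe':X\dra G'$. The map $G/Q\to G^{(p)}$ gives
an isogeny $G'\to G$ of degree $p^{\dim\mathfrak n}$, which carries $\phe'$ to
$\alb$. Its kernel is finite, so the Abel sums of $\phe'$ are constant and
$\phe'$ is admissible. By universality the isogeny has a section. Hence
$\mathfrak n=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
(a) We show that $\alb^*:M(G)\to M(X)$, which is defined by Theorem
\ref{criterion}, is bijective. By Lemma \ref{injective} it is injective modulo
$\bF$. So it is injective, and its cokernel has no $\bF$-torsion.

The image contains every algebraic element $\omega=\phe^*\varpi$ of $M(X)$.
Indeed, $(\Tr_\rho\phe)^*\varpi=\Tr_\rho\omega=0$ for all finite generically
\'etale $\rho:X\to\Prj^n$, by \eqref{traceRegular} and (W6). By Lemma
\ref{kernel}, $\varpi$ comes from a quotient of the target of $\phe$ in which
all $\Tr_\rho\phe$ are constant. The map to this quotient is admissible by
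Theorem \ref{criterion}, so it factors through $G$.

Let $\overline M$ be $M(X)$ modulo torsion. By Proposition \ref{algebraic} and
finite generation, the cokernel is a quotient of $\overline M/p^e$ for some
$e$. Both $\bF$ and $\bV$ are injective on $\overline M$, and
$\overline M/\bF$ is finite dimensional. By the snake lemma, the kernel and the
cokernel of $\bF$ on $\overline M/\bV$ have the same dimension. So the finitely
generated $k_\sigma[[\bF]]$-module $\overline M/\bV$ has finite length. Then a
power of $\bF$ kills $\overline M/p^e$, and the cokernel is zero.

(b) By (a), $\omega_G$ is the image of $M(X)$ in $\HH^0(X,\omega_X^1)$. The
modules $\HH^0(X,W_m\omega^1_X)$ have finite length, so this image is
$F^m\HH^0(X,W_{m+1}\omega_X^1)$ for large $m$. By \eqref{adjoint} its
annihilator is $\ker V^m$.

(c) Let $\TC\subset\widehat G(k[[t]])$ be the Cartier module of $p$-typical
curves, with $(V\gamma)(t)=\gamma(t^p)$ and $([c]\gamma)(t)=\gamma(ct)$. It is
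$V$-adically complete without $V$-torsion, and $\TC/V=\Lie G$. Every element of
$W_m\Omega^1_{k[[t]]}$ has a unique expansion
\[ \sum_{i\geq1}a_i[t]^i\dlog[t]+\sum_{0<s<m}\ \sum_{j\geq1,\;p\nmid j}
 \der V^s\big(b_{s,j}[t]^j\big) \]
with $a_i\in W_m(k)$ and $b_{s,j}\in W_{m-s}(k)$ \cite[Theorem B]{GH}. For
$\varpi\in M(G)$ let $\langle\gamma,\varpi_m\rangle_m$ be the coefficient $a_1$
of $\gamma^*\varpi_m$. This is additive in $\gamma$ by primitivity, and linear
for the $[c]$, hence $W(k)$-linear. The substitution $t\mapsto t^p$ replaces
$a_1$ by $Vb_{1,1}$, and $F$ replaces it by $b_{1,1}$. So this pairing also
satisfies \eqref{adjoint}. For $m=1$ it is the duality between $\Lie G$ and
$\omega_G$. By induction, $\TC/V^m$ is dual to
$\{\varpi_m\mid\varpi\in M(G)\}$ for all $m$.

By (a) the latter module embeds into the closed forms in
$\HH^0(X,W_m\omega^1_X)$. Dualizing, we obtain surjections
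\[ \sC_m:=\HH^n(X,W_m\Omega^{n-1}_X)\big/\der\,\HH^n(X,W_m\Omega^{n-2}_X)
 \lra\TC/V^m \]
that commute with $R$ and $V$. All these modules have finite length. So the
limit $\sC$ of the $\sC_m$ is the module in the theorem, and it surjects onto
$\TC$. By (W1) and the right exactness of $\HH^n$, we have $\sC/V^m=\sC_m$.

Let $\sC'$ be the kernel of $\sC\to\TC$. It contains the $V$-torsion. Take $m$
as in (b), and let $\alpha\in\sC'$. By (b), $V^m\alpha$ vanishes in
$\sC_{m+1}$, so $V^m\alpha=V^{m+1}\alpha'$. Here $\alpha'\in\sC'$, because
$\TC$ has no $V$-torsion. Thus $V^m\sC'=V^{m+1}\sC'$, and by iteration
$V^m\sC'\subset\bigcap_iV^i\sC=0$. This identifies $\TC$ as a $W(k)$-module
with $V$. Its operator $F$ is determined by $VF=p$.
\end{proof}

In particular $\dim\Alb(X)$ is at most the dimension of the space of closed
regular 1-forms on $X$. We end with a computation.

\begin{example}\upshape
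Let $X$ be the product of two cuspidal cubics, with parameters $s,t$ and cusps
at $s=0$ and $t=0$. In characteristic 0 such products are studied in
\cite{Ru4}. We claim that
\[ \dim\Alb(X)=7,\ 5,\ 3\qquad\text{for}\qquad p=2,\quad p=3,\quad p\geq5\;. \]
Put $J=\{0,1,2,4\}$, $\{0,1,3\}$, $\{0,1\}$ respectively. On the cubic the
dualizing sheaf $\omega$ is generated by $\der s/s^2$, and $\Omega^1$ is
generated at the cusp by $\der(s^2)$ and $\der(s^3)$. So $\Hom(\Omega^1,\omega)$
has the basis $s^{-j}$, $j\in J$. Hence $\HH^0(X,\omega^1_X)$ has the basis
$t^{-j}\der s/s^2$, $s^{-j}\der t/t^2$. The differentials of the $2\#J-1$
functions $s^{-1}t^{-j}$ and $s^{-j}t^{-1}$ are a basis of the closed forms.
This gives the upper bound.

For the lower bound it suffices to show that these functions are admissible. At
a point with $s=0$, a general hypersurface section has the complete local ring
$k[[s^2,s^3]]$, and the polar parts of our functions are linear combinations of
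the $s^{-p^i}$. For a unit $u$ of this ring,
$\Res(s^{-p^i}\dlog u)=\Res(s^{-1}\dlog u)^{p^i}=0$. The same holds at $t=0$.
By the residue theorem the Abel sums are constant, and Theorem \ref{criterion}
applies.
\end{example}

\end{document}
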